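# THE LARGEST MEAN WAITING TIME IN THE M/G/k QUEUE WITH TWO GIVEN MOMENTS: A COUNTEREXAMPLE AND A UNIFORM BOUND

Claude

*Autonomous unpublished manuscript*

We consider the mean waiting time in the $M/G/k$ queue when only the mean and the coefficient of variation $c$ of the service time are known. Gupta, Harchol-Balter, Dai and Zwart conjectured that its largest value is $1+c^2$ times the mean waiting time in the $M/D/k$ queue. This is also the two-moment case of the Markov–Krein conjecture of Gupta and Osogami. We disprove the conjecture for every $k\ge2$ and every $c>0$, in an explicit range of loads. The reason is an exact formula for the effect of a small service time variance, which can be $\sqrt k$ times what the conjecture allows. We then prove that the conjectured value is correct up to an absolute constant, for all numbers of servers and all stable loads. Both results come from applying Campbell's formula and tracing the sample path backward.

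*AMS subject classifications.* Primary 60K25; secondary 90B22, 60G55, 60G50.

*Key words and phrases.* Many-server queue, moment problem, extremal distribution, Palm distribution, ladder height, duality.

**1. Introduction.** Consider a first-come first-served queue with $k$ servers and Poisson arrivals of rate $\lambda<k$. The service time distribution $F$ has mean $1$ and variance $c^2$. Put $\rho=\lambda/k$. Let $w(F)$ be the stationary mean waiting time, and let $w_D$ be its value for deterministic service. For $k=1$, the Pollaczek–Khinchine formula gives $w(F)=(1+c^2)w_D$. For $k\ge2$, two moments do not determine $w(F)$, although the usual approximations, such as that of Lee and Longton (1959), use nothing more. It is therefore natural to ask how large $w(F)$ can be.

The distribution concentrated on $0$ and $1+c^2$ attains $(1+c^2)w_D$ for every $k$. Gupta, Harchol-Balter, Dai and Zwart (2010) conjectured that it is the worst one, that is,

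$$w(F)\le(1+c^2)\,w_D .\tag{1.1}$$

Gupta and Osogami (2011) extended this to any number of moments. They conjectured that the extreme values are given by the principal representations of the moment sequence, and supported this by analysis and simulation. Inequality (1.1) also agrees with the heavy traffic limit of Köllerström (1974).

The known upper bounds are far from (1.1). Those of Kingman (1970) deteriorate as $k$ grows. Li and Goldberg (2025) obtained bounds that are uniform in $k$. They need more than two moments and have very large constants, and their decay in $k(1-\rho)^2$ is polynomial or stretched exponential. Hong (2025) bounded the mean queue length by a small multiple of $1/(1-\rho)$ when the mean residual service time is bounded. None of these bounds stays within a constant factor of $w_D$, which decays exponentially in $k$ for fixed $\rho$.

In this paper we show that (1.1) fails for every $k\ge2$ and every $c>0$ whenever

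$$0<1-\rho\le k^{-1/2}-k^{-3/4}.\tag{1.2}$$

We also show that, for all $k$, $\rho<1$ and $F$,

$$w(F)\le56\,(1+c^2)\,w_D .\tag{1.3}$$

Thus the conjecture is false, but it gives the worst case up to an absolute constant.

Our approach is taken from Lemma 2.1 of Miyazawa (2004). There, Campbell's formula moves the time origin to a jump epoch, and the path before that epoch is read backward. This turns a ladder height distribution into a hitting quantity of the dual process, with no Markovian assumption. We use this idea twice. First, we trace a departure from the $M/D/k$ queue back to the last maximum of a dual random walk. The effect of a small variance can then be computed from ladder heights. Second, we trace a service start in the general queue back to a hitting time. This gives the inequality from which (1.3) is derived.

The paper has five more sections. Section 2 sets up the stationary queue and proves the duality for service starts. Section 3 treats deterministic service. In Section 4 we perturb the service times and disprove (1.1). In Section 5 we prove (1.3). Section 6 gives consequences for two-moment approximations.

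**2. The queue under the stationary framework.** Let $\{T_n;n\in\mathbb Z\}$ be the arrival times, $A$ their counting measure and $S_n\ge0$ the service times. We write $S$ for a generic service time and $\bar F=1-F$. The service start times satisfy

$$D_n=\max\big(T_n,\ \text{the $k$th largest of }\{D_j+S_j;\ j<n\}\big).\tag{2.1}$$

By induction, no start time decreases if arrival or service times are increased, customers are inserted, or servers are removed. We refer to this as monotonicity. As in Loynes (1962), the stationary queue is the increasing limit of queues started empty in the remote past.

Let $L(t)$ be the number of customers present at time $t$. Let $Q(t)=(L(t)-k)^+$ be the number waiting and $B(t)=\min(L(t),k)$ the number in service. These processes are right continuous, and we omit the argument when $t=0$. Define

$$V(t)=\max\big(t,\ \text{the $k$th largest of }\{D_j+S_j;\ T_j\le t\}\big),\qquad W=V(0).$$

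Thus $V(t)$ is the time at which an extra customer arriving at $t$ would start service. Since Poisson arrivals see time averages, Little's law gives

$$EW=w(F),\qquad EQ=\lambda w(F),\qquad EB=\lambda .\tag{2.2}$$

Note that $\{W>0\}=\{L\ge k\}$. If $S$ is bounded, then $W$ has all moments [Kiefer and Wolfowitz (1956)]. We shall also use Mecke's formula, by which the Poisson input seen from a typical arrival is the stationary input with an independent customer added at the origin [see Last and Penrose (2018)].

The process $V$ is nondecreasing. Define $H(t)\ge0$ through its hitting times:

$$t-H(t)=\inf\{v;\ V(v)>t\}.$$

Since $P(H(0)>x)\le P(V(-x)>0)=P(W>x)$, the variable $H(0)$ is finite.

LEMMA 2.1. *Let $\Phi(t)$ be a nonnegative measurable process that is jointly stationary with the queue. Then, for $s\ge0$,*

$$E\int_W^{W+s}\Phi(t)\,dt=E\big[\Phi(0)\,(s+H(-s)-H(0))\big].\tag{2.3}$$

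PROOF. Moving the origin to $t$, we have

$$E[\Phi(t);\ V(0)\le t<V(0)+s]=E[\Phi(0);\ -s<V(-t)\le0].$$

Integrate over $t\in\mathbb R$. The set $\{v;-s<V(v)\le0\}$ is an interval with end points $-s-H(-s)$ and $-H(0)$, which gives (2.3). □

This lemma needs only stationarity. We now use the Poisson input. Insert at time $0$ an extra customer with an independent service time $S$, and let $Q^+(t)$ be the resulting number waiting. Let $Q^b(t)$ be this number when the extra customer has infinite service time, and so blocks one server from time $W$ on. Then $Q^+(t)=Q^b(t)$ for $t<W+S$. Put

$$J=\int_0^\infty\bar F(u)\,E\big[Q^b(W+u)-Q(W+u)\big]\,du .\tag{2.4}$$

COROLLARY 2.1. *If $S$ is bounded, then $(k-\lambda)w(F)\le J$.*

PROOF. Since $D_n=V(T_n-)$, we have $Q(0)=A(-H(0),0]$. Consider the right-continuous filtration in which service times are revealed on arrival. Both $-s-H(-s)$ and $-H(0)$ are stopping times, and the first does not exceed the second. By the strong Markov property of the input,

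$$E[Q(0)\mid H(0),H(-s)]=\lambda H(0).$$

Hence Lemma 2.1, the Cauchy–Schwarz inequality and stationarity give

$$E\int_W^{W+s}Q(t)\,dt=sEQ+\lambda E[H(0)H(-s)]-\lambda E[H(0)^2]\le sEQ .$$

Integrating with respect to $F(ds)$, we get $\int_0^\infty\bar F(u)EQ(W+u)\,du\le EQ$. On the other hand, $kQ=BQ$. Summing over the customers in service and applying Mecke's formula, we get

$$kEQ=\lambda E\int_W^{W+S}Q^+(t)\,dt=\lambda\int_0^\infty\bar F(u)\,EQ^b(W+u)\,du .$$

Thus $\lambda J\ge(k-\lambda)EQ$, and (2.2) completes the proof. □

We close this section with the well-known scaling property behind (1.1).

LEMMA 2.2. *For $b\ge1$, let $F^{(b)}$ be the distribution of a variable that equals $bS$ with probability $1/b$ and $0$ otherwise. It has mean $1$ and second moment $bES^2$, and $w(F^{(b)})=b\,w(F)$.*

PROOF. Customers with zero service time do not affect $V$. The others arrive at rate $\lambda/b$ and have service times distributed as $bS$. This is the original queue with time stretched by the factor $b$. □

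**3. The queue with deterministic service.** In this section all service times equal $1$. The customers present at time $t$ are those who were waiting at time $t-1$ and those who arrived afterward. This is the recursion of Crommelin (1932),

$$L(t)=(L(t-1)-k)^++A(t-1,t].\tag{3.1}$$

Solving it backward, we have

$$L(t)=\max_{n\ge1}Y_n(t),\qquad Y_n(t)=A(t-n,t]-k(n-1).\tag{3.2}$$

Almost surely, $Y_n(t)\to-\infty$ locally uniformly in $t$. Let $\tau(t)$ be the largest $n$ attaining the maximum in (3.2). Since $P(\tau=n)\le P(Y_n\ge0)$ decays exponentially, $\tau$ and $L$ have all moments.

Let $N$ be the point process of departures. It has intensity $\lambda$. Denote its Palm distribution by $P_N$ and the corresponding expectation by $E_N$.

LEMMA 3.1. *The arrival process under $P_N$ is distributed as $A+\delta_{-\tau}$ under $P$. In particular, for $0<\theta<1$, the variables $L(\theta)$ and $L(-\theta)-1$ under $P_N$ are distributed as*

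$$L(\theta)+\mathbb 1(\tau(\theta)>\tau)\quad\text{and}\quad L(-\theta)-\mathbb 1(\tau(-\theta)<\tau)\tag{3.3}$$

*under $P$, respectively.*

PROOF. Almost surely, no two arrival times differ by an integer. By (3.2), every departure time therefore has a unique representation $T_j+n$ with $n\ge1$. Summing over $n$ and applying Mecke's formula, we have, for a nonnegative functional $f$,

$$\lambda E_Nf(A)=\lambda\sum_{n\ge1}E\big[f(A+\delta_{-n});\ \text{the input }A+\delta_{-n}\text{ produces a departure at }0\big].$$

For the input $A+\delta_{-n}$, the numbers present at times $0-$ and $0$ are

$$\max_{i\ge1}(Y_i+\mathbb 1(i\ge n))\quad\text{and}\quad\max_{i\ge1}(Y_i+\mathbb 1(i>n)).$$

Both equal $L+1$ if $n<\tau$, and both equal $L$ if $n>\tau$. They differ by one if $n=\tau$. This proves the first claim.

The window $(\theta-i,\theta]$ contains $-\tau$ exactly when $i>\tau$, and $(-\theta-i,-\theta]$ contains it exactly when $i\ge\tau$. Hence (3.3) follows from (3.2). □

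We next compute some ladder quantities of the random walk $Z_n=A(0,n]-kn$, $n\ge0$. By (3.2), $L-k$ is distributed as $\max_{n\ge1}Z_n$. Put

$$\pi_n=P(Z_n=-1)=e^{-n\lambda}\frac{(n\lambda)^{nk-1}}{(nk-1)!},\qquad n\ge1.$$

For $l\in\mathbb Z$, define

$$h(l)=E\inf\{j\ge0;\ l+Z_j<k\},\qquad\Delta h(l)=h(l+1)-h(l).$$

With $m_j=\min_{0\le i\le j}Z_i$, we have

$$0\le\Delta h(l)=\sum_{j\ge0}P(l+m_j=k-1)\le h(k)<\infty .\tag{3.4}$$

Indeed, $h(k)$ is the mean of the first strict descending ladder epoch. It bounds the mean time that $m_j$ spends at any one level.

LEMMA 3.2. *We have*

$$P(L=k-1\mid L<k)=\sum_{n\ge1}\frac{\pi_n}n,\qquad E\Delta h(L)=\sum_{n\ge1}\pi_n .\tag{3.5}$$

PROOF. We use two classical forms of the Wiener–Hopf factorization [see Feller (1971), Chapter XVIII]. Let $\chi\ge1$ be the absolute value of the first strict descending ladder height of $Z$. Since $Q(j)=0$ whenever $L(j)<k$, the successive positive values of $k-L(j)$, $j=0,1,\ldots$, after the first one, are independent copies of $\chi$. By the ergodic theorem, $P(L=k-1\mid L<k)=P(\chi=1)$. The first formula follows by comparing the coefficients of $x$ in

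$$1-Ex^\chi=\exp\Big(-\sum_{n\ge1}\frac1nE[x^{-Z_n};Z_n<0]\Big),\qquad0\le x<1.$$

Next, let $G$ be independent of $Z$ with $P(G=n)=(1-z)z^n$, $n\ge0$, and put $M_G=\max_{0\le n\le G}Z_n$. Then $Z_G$ is distributed as the sum of independent copies of $M_G$ and $m_G$. That is,

$$\sum_{n\ge0}z^nP(Z_n=x)=\sum_yP(M_G=y)\sum_{j\ge0}z^jP(m_j=x-y).$$

By (3.4), the inner sums are uniformly bounded, so we may let $z\uparrow1$. This gives

$$\sum_{n\ge0}P(Z_n=x)=\sum_{j\ge0}P(M+m_j=x),$$

where $M$ is an independent copy of $\max_{n\ge0}Z_n$. Adding one independent step of the walk to $M$ gives the distribution of $L-k$. Convolving both sides with the step distribution and evaluating at $-1$, we obtain the second formula from (3.4). □

LEMMA 3.3. *We have $P(L\ge k)\le2(k-\lambda)w_D\le1$.*

PROOF. Put $X=A(0,1]$ and $I=(k-Q(0)-X)^+$. Then $Q(1)-I=Q(0)+X-k$ and $Q(1)I=0$. The first two moments of this equation give $EI=k-\lambda$ and

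$$2(k-\lambda)EQ=\lambda-\operatorname{Var}I.$$

Since $E[Xf(X)]=\lambda Ef(X+1)$, we have

$$EI^2\le E[I(k-X)]=(k-\lambda)^2+E[I(\lambda-X)]=(k-\lambda)^2+\lambda P(I\ge1).$$

Thus $0\le\operatorname{Var}I\le\lambda P(L<k)$. Now use $EQ=\lambda w_D$. □

**4. The effect of a small variance.** For $0<\xi<1$ and $0<a<1/2$, let

$$F_{a,\xi}=a\delta_{1-\xi}+(1-2a)\delta_1+a\delta_{1+\xi}.$$

This distribution has mean $1$ and variance $2a\xi^2$. Throughout this section, $L$, $Q$, $Y_n$ and $\tau$ refer to the queue with unit service times. Define

$$g(\theta)=E\big[\Delta h(L)+\Delta h(L(-\theta)-1);\ \tau(-\theta)<\tau\big],\qquad0<\theta<1.$$

LEMMA 4.1. *If $\lambda(1+\xi)<k$, then*

$$\lim_{a\downarrow0}\frac{w(F_{a,\xi})-w_D}a=\int_0^\xi g(\theta)\,d\theta .$$

PROOF. Let $Q^{n,\pm}$ be the number waiting at time $0$ when the service time of customer $n$ alone is changed to $1\pm\xi$. We start from

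$$\lim_{a\downarrow0}\frac{\lambda(w(F_{a,\xi})-w_D)}a=E\sum_n(Q^{n,+}-Q)-E\sum_n(Q-Q^{n,-}).\tag{4.1}$$

Formulas of this type are familiar in rare perturbation analysis [see Brémaud and Vázquez-Abad (1992)]. We verify (4.1) in the Appendix.

Let $C_n=D_n+1$ be the unperturbed departure time. Lengthening the service of customer $n$ adds $\mathbb 1(C_n\le t<C_n+\xi)$ to the right-hand side of (3.1). At most one integer time is affected. The extra unit is carried along the recursion as long as the unperturbed value of $L$ is at least $k$. Hence

$$\sum_n(Q^{n,+}-Q)=\sum_{j\ge0}N(-j-\xi,-j]\,\mathbb 1\big(L(-i)\ge k,\ 0\le i\le j\big).$$

Shortening the service subtracts $\mathbb 1(C_n-\xi\le t<C_n)$. In the same way,

$$\sum_n(Q-Q^{n,-})=\sum_{j\ge0}N(-j,-j+\xi]\,\mathbb 1\big(L(-i)\ge k+1,\ 0\le i\le j\big).$$

Take expectations, shift the $j$th term by $j$, and condition on the arrivals up to time $0$. These arrivals determine both $N(-\xi,0]$ and $N(0,\xi]$, because $\xi<1$. Moreover, $L(j)=L+Z_j$ up to the first integer time at which $L(j)<k$. The right-hand side of (4.1) therefore equals

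$$E[N(-\xi,0]\,h(L)]-E[N(0,\xi]\,h(L-1)].$$

By Campbell's formula, this is

$$\lambda\int_0^\xi E_N\big[h(L(\theta))-h(L(-\theta)-1)\big]\,d\theta .$$

Since $Eh(L(\theta))=Eh(L(-\theta))<\infty$, Lemma 3.1 shows that the integrand equals

$$E[\Delta h(L(\theta));\tau(\theta)>\tau]+E[\Delta h(L(-\theta)-1);\tau(-\theta)<\tau].$$

Shifting the first term by $-\theta$, we obtain $g(\theta)$. □

LEMMA 4.2. *We have*

$$\lim_{\theta\downarrow0}\frac{g(\theta)}\theta=2\lambda\,P(L=k-1\mid L<k)\,E\Delta h(L).$$

PROOF. Condition on the counts $X_n=A(-n,-n+1]$, $n\ge1$, which determine all $Y_n$, $L$ and $\tau$. The variables $\eta_n=A(-n-\theta,-n]$, $n\ge0$, are then independent and binomial with parameters $X_{n+1}$ and $\theta$. Furthermore,

$$Y_n(-\theta)=Y_n+\eta_n-\eta_0 .$$

Since $Y_n+\eta_n\le Y_{n+1}+k\to-\infty$, only a finite set of indices, determined by the counts, can affect $L(-\theta)$ and $\tau(-\theta)$. The sum of $\eta_n$ over this set exceeds one with conditional probability $O(\theta^2)$. If the sum is zero, then $\tau(-\theta)=\tau$.

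Suppose the sum is one, with $\eta_n=1$. Then $\tau(-\theta)<\tau$ holds exactly when $1\le n<\tau$ and $Y_n=L$. In that case $L(-\theta)=L+1$. So the conditional version of $g(\theta)/\theta$ converges to

$$2\Delta h(L)\sum_{n\ge1}X_{n+1}\mathbb 1(n<\tau,\ Y_n=L).\tag{4.2}$$

The event $\tau(-\theta)<\tau$ requires $\eta_n>0$ for some $1\le n<\tau$. Its conditional probability is thus at most $\theta A(-\tau,0]=\theta(L+k(\tau-1))$. Since $\Delta h$ is bounded, dominated convergence shows that $g(\theta)/\theta$ converges to the mean of (4.2).

To compute this mean, note that

$$\{n<\tau,\ Y_n=L\}=\Big\{\max_{i\le n}Y_i=Y_n=\max_{i>n}Y_i\Big\}.$$

Apply $E[X_{n+1}f(X_{n+1})]=\lambda Ef(X_{n+1}+1)$. Increasing $X_{n+1}$ by one increases every $Y_i$ with $i>n$ by one. Also, $\max_{i>n}(Y_i-Y_n)$ is independent of $Y_1,\ldots,Y_n$ and distributed as $L-k$. Hence the mean of (4.2) is

$$2\lambda P(L=k-1)\sum_{n\ge1}E\Big[\Delta h(Y_n);\ Y_n=\max_{i\le n}Y_i\Big].$$

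Decomposing according to the value of $\tau$, we see that the last sum is $E\Delta h(L)/P(L<k)$. □

Combining Lemmas 3.2, 4.1 and 4.2, we arrive at the following formula.

THEOREM 4.1. *For $k\ge1$ and $0<\lambda<k$,*

$$\lim_{\xi\downarrow0}\lim_{a\downarrow0}\frac{w(F_{a,\xi})-w_D}{2a\xi^2}=\kappa,\qquad\text{where}\quad\kappa=\frac\lambda2\Big(\sum_{n\ge1}\pi_n\Big)\Big(\sum_{n\ge1}\frac{\pi_n}n\Big).\tag{4.3}$$

REMARK 4.1. If $k=1$, then $h(l)=l/(1-\lambda)$ for $l\ge0$, by Wald's identity. Lemma 3.2 then gives

$$\sum_{n\ge1}\frac{\pi_n}n=1,\qquad\sum_{n\ge1}\pi_n=\frac1{1-\lambda}.\tag{4.4}$$

So $\kappa=w_D$, as the Pollaczek–Khinchine formula requires. For general $k$, (1.1) would imply $\kappa\le w_D$.

THEOREM 4.2. *Let $k\ge2$, and suppose that $\beta=\sqrt k\,(1-\rho)$ lies in $(0,1)$. Then*

$$\kappa>\sqrt k\,(1-\beta)^2\,w_D .\tag{4.5}$$

*If (1.2) holds, then, for every $c>0$, there is a distribution $F$ with mean $1$, variance $c^2$ and at most four atoms such that $w(F)>(1+c^2)w_D$.*

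PROOF. Write $\pi_n(k,\rho)$ for $\pi_n$, and put $q_m=e^{-m}m^m/m!$. Then

$$\pi_n(k,\rho)=\rho^{-1}(\rho e^{1-\rho})^{nk}q_{nk}.$$

The sequence $\sqrt m\,q_m$ is increasing, because $(m+\frac12)\log(1+\frac1m)>1$. So $q_{nk}\ge q_n/\sqrt k$. With $y=1-\beta$, we also have

$$-\log(ye^{1-y})=\sum_{j\ge2}\frac{\beta^j}j\ge k\sum_{j\ge2}\frac{(1-\rho)^j}j=-k\log(\rho e^{1-\rho}).$$

It follows that

$$\pi_n(k,\rho)\ge\frac y{\rho\sqrt k}\,\pi_n(1,y).$$

By (4.3) and (4.4), $\kappa\ge y^2/(2\rho\beta)$. Lemma 3.3 gives $w_D\le1/(2\sqrt k\beta)$. Since $\rho<1$, we obtain (4.5).

Condition (1.2) says that $1-\beta\ge k^{-1/4}$, so it implies $\kappa>w_D$. By Theorem 4.1, we can choose first $\xi$ and then $a$ so small that

$$2a\xi^2\le c^2,\qquad w(F_{a,\xi})>(1+2a\xi^2)\,w_D.$$

Now apply Lemma 2.2 to $F_{a,\xi}$ with $b=(1+c^2)/(1+2a\xi^2)$. □

REMARK 4.2. (a) The atom at zero serves only to adjust the variance. The distribution $F_{a,\xi}$ is itself a counterexample, with strictly positive service times.

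(b) The last part of the proof needs only $\kappa>w_D$, and (1.2) is merely a convenient sufficient condition. For $k=2$ and $\rho=1/2$, numerical evaluation gives $\sum\pi_n\approx0.807$, $\sum\pi_n/n\approx0.522$ and $w_D\approx0.177$, so $\kappa/w_D\approx1.19$.

**5. An upper bound at all loads.** We return to a general $F$. Since (1.3) is immediate for $k=1$, let $k\ge2$. Let $X$ be Poisson with mean $\lambda$, and put $t_j=P(X\ge j)$ for $j\in\mathbb Z$. For $j\ge1$, let $p_j$ be the probability that all servers are busy in the stationary queue with the same input and $j$ servers. If $\lambda\ge j$, we put $p_j=1$.

We first bound $p_j$. The argument resembles the maximal ergodic lemma. Its last step, which uses log-concavity, is known from martingale tail inequalities [see, e.g., Bentkus (2004)].

LEMMA 5.1. *For $j\ge1$, $p_j\le e\,t_j$.*

PROOF. Suppose that $\lambda<j$, and let $L$ and $B$ refer to the queue with $j$ servers. Realize $X$ as the number of $n$ with $T_n\le0<T_n+S_n$. Then $X\le L$, so $X\le B$ on $\{L<j\}$. Since $EX=EB$, we get $E[X;L\ge j]\ge jp_j$. Therefore, for each integer $n\ge1$,

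$$np_j\le E(X-j+n)^+=\sum_{i>j-n}t_i .$$

This inequality also holds when $\lambda\ge j$, because then $E(X-j+n)\ge n$.

The sequence $t_i$ is log-concave, being the tail of a log-concave distribution. With $\gamma=t_{j+1}/t_j$, we thus have $t_i\le t_j\gamma^{i-j}$ for all $i$. Hence

$$n(1-\gamma)\gamma^{n-1}p_j\le t_j.$$

Choose $n$ with $1/(n+1)<1-\gamma\le1/n$. The function $nx(1-x)^{n-1}$ increases on $[0,1/n]$. So the coefficient of $p_j$ is at least $(n/(n+1))^n\ge1/e$. □

We next bound the quantity $J$ of (2.4). Comparing a server with a renewal process is the device of Gamarnik and Goldberg (2013), and leaving one server out is that of Hong (2025). We apply both to the single blocked server.

LEMMA 5.2. *If $S$ is bounded, then*

$$(k-\lambda)\,w(F)\le\frac{3e}2\,ES^2\Big(2t_k+\frac{P(X=k)}\rho\Big).\tag{5.1}$$

PROOF. Condition on the input up to time $0$ and on all later arrival times. Let $W=W_1\le\cdots\le W_k$ be the nonnegative times at which the servers become free of the customers who arrived by time $0$. Take two independent i.i.d. sequences $\{\sigma_j\}$ and $\{\sigma_j'\}$ with distribution $F$.

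In the blocked queue, only servers $2,\ldots,k$ serve the later customers. Give the $j$th of these customers the service time $\sigma_j$. In the unblocked queue, assign the later customers in order to a server that becomes free first. Give each one the next unused $\sigma_j'$ if this is server $1$, and the next unused $\sigma_j$ otherwise. The server is chosen before the service time is drawn, so both queues have the correct distributions.

In the unblocked queue, servers $2,\ldots,k$ form a first-come first-served queue with service times $\sigma_j$, fed by a subsequence of the arrivals. By monotonicity, they start no more services by any given time than they do in the blocked queue. By time $W+u$, server $1$ starts at most

$$R(u)=\#\{j\ge0;\ \sigma_1'+\cdots+\sigma_j'\le u\}$$

of the later customers. All earlier customers have started by time $W$. Hence

$$Q^b(W+u)-Q(W+u)\le R(u)\,\mathbb 1(Q^b(W+u)>0),$$

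and the two factors on the right are independent. Lorden's (1970) inequality bounds the mean overshoot of a renewal process by $ES^2/ES$. With Wald's identity, it gives $ER(u)\le u+ES^2$.

To bound the other factor, return to the original service times. By (2.1), a customer who arrives after time $0$ starts no later in the blocked queue than in the stationary queue with $k-1$ servers, when the latter exists. Therefore

$$P(Q^b(W+u)>0)\le P(W>0)+P(W=0,\ Q^b(u)>0)\le p_k+p_{k-1}.$$

Since $\int_0^\infty\bar F(u)(u+ES^2)\,du=\frac32ES^2$, we get $J\le\frac32ES^2(p_k+p_{k-1})$. Now apply Corollary 2.1 and Lemma 5.1, and note that $t_{k-1}=t_k+P(X=k)/\rho$. □

The bound (5.1) loses a factor $1/\rho$ in light traffic. To remove it, we use Corollary 2.1 a second time, now as a lower bound on the cost of an extra customer.

LEMMA 5.3. *If $S$ is bounded, then $w(F)/P(X=k)$ is nondecreasing in $\lambda\in(0,k)$.*

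PROOF. Put $q(\lambda)=EQ$, which is positive and nondecreasing. Add an independent stream of customers with rate $\varepsilon$. By monotonicity, we get a lower bound by keeping only its customers in $(-t,0]$, and counting their effect only when there is exactly one. Thus

$$q(\lambda+\varepsilon)-q(\lambda)\ge\varepsilon e^{-\varepsilon t}\int_0^tE[Q^+(v)-Q(v)]\,dv.$$

We have $Q^+\ge Q$ everywhere, $Q^+\ge Q+1$ on $[0,W)$, and $Q^+=Q^b$ on $[W,W+S)$. Letting $\varepsilon\downarrow0$ and then $t\to\infty$, we obtain, for almost all $\lambda$,

$$q'(\lambda)\ge w(F)+J\ge(1+k-\lambda)\,w(F)=\Big(\frac{k+1}\lambda-1\Big)q(\lambda).$$

An increment of the nondecreasing function $\log q$ is at least the integral of its derivative. Hence $q(\lambda)e^\lambda\lambda^{-k-1}$ is nondecreasing, which is the claim. □

THEOREM 5.1. *For $k\ge2$, $0<\lambda<k$ and every $F$ with mean $1$ and variance $c^2<\infty$,*

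$$w(F)\le37\,(1+c^2)\,\frac{P(X\ge k)}{k-\lambda}\qquad\text{and}\qquad w(F)\le56\,(1+c^2)\,w_D .\tag{5.2}$$

PROOF. For unit service times, (3.1) shows that $L$ is stochastically larger than $X$. By Lemma 3.3 and $\lambda w_D=EQ\ge P(X=k+1)$, we have

$$w_D\ge\frac{t_k}{2(k-\lambda)},\qquad w_D\ge\frac{P(X=k)}{k+1}\ge\frac{2P(X=k)}{3k}.\tag{5.3}$$

First let $S$ be bounded. If $\rho\ge1/3$, then (5.1) and (5.3) give

$$w(F)\le\frac{15e}2\,ES^2\,\frac{t_k}{k-\lambda}\le15e\,ES^2\,w_D .$$

At $\rho=1/3$, we have $t_k\le\frac32P(X=k)$ and $k-\lambda=2k/3$. So (5.1) gives

$$w(F)\le\frac{27e}2\,ES^2\,\frac{P(X=k)}k .$$

By Lemma 5.3, this inequality holds for all $\rho\le1/3$. Since $27e/2<37$ and $81e/4<56$, (5.2) follows from (5.3) in this range as well.

For general $S$, apply the result to $\min(S,r)$, after rescaling time by its mean, and let $r\to\infty$. The waiting time $W$ is the increasing limit of quantities that are nondecreasing functions of finitely many service times. So the mean waiting times of the truncated queues increase to $w(F)$. The first bound in (5.2) is continuous in $\lambda$ and $c$, and $w_D$ is nondecreasing in $\lambda$. Hence both bounds pass to the limit. □

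**6. Applications.** We briefly discuss what these results mean when only two moments are available. Let $w^*(c)$ be the supremum of $w(F)$ over all $F$ with mean $1$ and variance $c^2$. Lemma 2.2, Theorems 4.2 and 5.1 and (5.3) give the following.

COROLLARY 6.1. *For $k\ge2$, $0<\lambda<k$ and $c>0$,*

$$1\le\frac{w^*(c)}{(1+c^2)\,w_D}\le56,\qquad\frac12\le\frac{(k-\lambda)\,w^*(c)}{(1+c^2)\,P(X\ge k)}\le37,$$

*where $X$ is Poisson with mean $\lambda$. Under (1.2), the first ratio is strictly greater than $1$.*

Thus a Poisson tail determines, up to an absolute factor, the mean waiting time that $k$ servers can guarantee against all service time distributions with the given moments.

The approximation of Lee and Longton (1959) is $(1+c^2)w_M/2$, where $w_M$ is the mean waiting time for exponential service. In that case $w_M=p_k/(k-\lambda)$ and $p_k\ge t_k$. So this approximation never underestimates $w(F)$ by more than a factor of $74$, whatever the load and the number of servers.

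On the other hand, the constant in (1.3) cannot be moved onto the variance alone. That is, there is no $C$ such that $w(F)\le(1+Cc^2)w_D$ for all $k$, $\lambda$ and $F$. Indeed, letting $\beta\downarrow0$ in (4.5) shows that such a bound for $k$ servers requires $C\ge\sqrt k$.

We have not optimized the constants in (5.2), and we do not determine the exact value of $w^*(c)$. Gupta, Harchol-Balter, Dai and Zwart (2010) also conjectured a formula for the infimum of $w(F)$, which our results do not decide.

## APPENDIX

**Derivation of (4.1).** Put $b=1+\xi$, and consider the stationary queue with arrivals $A$ and all service times equal to $b$. By (3.1), its number of customers at the times in $b\mathbb Z$ is the Markov chain $l\mapsto(l-k)^++X'$, where $X'$ is Poisson with mean $\lambda b<k$. This chain is irreducible and aperiodic. For small $\gamma>0$ we have $Ee^{\gamma(X'-k)}<1$, so $e^{\gamma l}$ satisfies a geometric drift condition outside a finite set. Hence the return time to $0$ has an exponential moment [see Meyn and Tweedie (1993), Chapter 15].

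Let $-T$ be the last nonpositive time in $b\mathbb Z$ at which this queue is empty. By stationarity, $T$ also has an exponential moment. Put $\nu=A(-T,0]$. By the Cauchy–Schwarz inequality,

$$E\nu^2\le\sum_{n\ge1}\big(E[A(-nb,0]^4]\,P(T=nb)\big)^{1/2}<\infty .$$

By monotonicity, every queue with arrivals $A$ and service times at most $b$ is empty at time $-T$. Given $A$, its number waiting at time $0$ therefore depends on only $\nu$ service times, and lies in $[0,\nu]$.

Let $Q_a$ be this number when the service times have distribution $F_{a,\xi}$. Then $E[Q_a\mid A]-Q$ is a polynomial in $a$ that vanishes at $0$. Its derivative there is

$$\sum_n(Q^{n,+}+Q^{n,-}-2Q).$$

Its absolute value is at most $2a\nu^2$, since the probability that one of the $\nu$ service times differs from $1$ is at most $2a\nu$. Each of the two sums in (4.1) is at most $\nu^2$. Dominated convergence and $EQ_a=\lambda w(F_{a,\xi})$ now give (4.1).
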